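\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\dv}{\operatorname{div}}

\title[Classification of solutions]{The classification of all weak solutions to singular $p$-Laplace equations in Lipschitz epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive solutions of $-\Delta_pu=u^{-\gamma}$ that vanish on the boundary of a Lipschitz epigraph, for every $p>1$ and without any growth condition. An explicit integral decides whether solutions exist, and when they do they form an ordered one-parameter family. In the half space they are all one dimensional, which answers a question of Le.
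\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
-\Delta_p u=f(x,u)&\text{in }\Omega\\
u>0&\text{in }\Omega\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $1<p<\infty$, $N\ge2$ and $\Omega=\{x\in\R^N:x_N>g(x')\}$, with $g$ an $L$-Lipschitz function and $g(0)=0$. The model nonlinearity is $u^{-\gamma}$. In general $f$ is positive and measurable in $x$, and $F(x,s):=f(x,s)/s^{p-1}$ satisfies
\begin{equation}\label{F}
\lambda^{-\kappa_2}\le\frac{F(x,\lambda s)}{F(x,s)}\le\lambda^{-\kappa_1},\qquad F(x,s)\le\Lambda F(y,s)
\end{equation}
for all $x,y\in\Omega$, $s>0$ and $\lambda\ge1$, with constants $0<\kappa_1\le\kappa_2$ and $\Lambda\ge1$. This covers every finite sum of terms $a(x)s^{-\gamma}$ with $\gamma>1-p$ and $a$ measurable between two positive constants.

\medskip
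\noindent The theory of singular equations goes back to \cite{CRT}; see \cite{GL,LM} for the boundary behaviour in smooth domains and \cite{GLZ1,WZ} for Lipschitz domains, all with $p=2$. Problem \eqref{P} is what remains after a blow-up at a boundary point, and for this reason its solutions govern Hopf type lemmas \cite{CES,ES}.

For $p=2$ and $f=u^{-\gamma}$, Montoro, Muglia and Sciunzi classified the solutions in the half space, first under a bound on strips \cite{MMS1} and then, through the Kelvin transform, with no such bound \cite{MMS2}. Guo, Li and Zhang \cite{GLZ2} treated Lipschitz epigraphical cones and Dini continuous coefficients, again for $p=2$. Their proof adds a harmonic function to a solution in order to obtain a supersolution.

For $p\ne2$ this addition is not available, and neither is the Kelvin transform unless $p=N$. Even the half space has remained open. Esposito and Sciunzi \cite{ES} identified the solution comparable to $x_N^{p/(\gamma+p-1)}$. Le \cite{Le} settled the case $p=N$ and, for $p<N$, identified the solution that is bounded on a strip and uniformly sublinear. He left as an open question whether the other solutions are one dimensional. Monotonicity results can be found in \cite{Le,MMS3}.

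\medskip
\noindent We use the notion of solution of \cite{MMS2}. Thus $u\in W^{1,p}_{loc}(\Omega)$ is positive, $f(\cdot,u)\in L^1_{loc}(\Omega)$,
\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_\Omega f(x,u)\varphi\qquad\forall\varphi\in C^1_c(\Omega),
\]
and
\begin{equation}\label{dir}
(u-\varepsilon)^+\varphi\in W^{1,p}_0(\Omega)\qquad\forall\varepsilon>0,\quad\forall\varphi\in C^1_c(\R^N).
\end{equation}
Condition \eqref{dir} holds in particular if $u$ vanishes continuously on $\partial\Omega$.

Set $d(x)=x_N-g(x')$, $f_0=f(e_N,\cdot)$ and $F_0=F(e_N,\cdot)$. By a theorem of Lewis and Nystr\"om \cite{LN}, there is exactly one positive $p$-harmonic function $H$ in $\Omega$ that vanishes on $\partial\Omega$ and has $H(e_N)=1$. The main result of the paper is the following.

\begin{thm}\label{main}
Assume \eqref{F}. Problem \eqref{P} has a solution if and only if
\begin{equation}\label{test}
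\int_\Omega\min\Big\{Hf_0(H),\frac{H^p}{d^p}\Big\}\,\frac{(1+|x|)^{p-N}}{H\big((1+|x|)e_N\big)^p}\,dx<\infty .
\end{equation}
If \eqref{test} holds, then for every $t\ge0$ there is exactly one solution $u_t$ with
\[
\inf_\Omega\frac{u_t}{H}=t,
\]
and these are all the solutions. Moreover $u_s\le u_t$ for $s\le t$, and $u_t(re_N)/H(re_N)\to t$ as $r\to\infty$.
\end{thm}

\begin{cor}\label{half}
Let $\Omega=\R^N_+$ and let $f=f(u)$ satisfy \eqref{F}. Solutions exist if and only if $\int_1^\infty f<\infty$. They depend only on $x_N$ and are given by
\begin{equation}\label{ode}
\int_0^{u(x)}\Big(t^p+\frac p{p-1}\int_s^\infty f\Big)^{-1/p}ds=x_N,\qquad t\ge0 .
\end{equation}
For $f=u^{-\gamma}$ the condition for existence is $\gamma>1$.
\end{cor}

\begin{cor}\label{cone}
Let $\Omega$ be a cone with vertex at the origin, so that $H$ is homogeneous of some degree $\sigma_p>0$. Let $f=a(x)u^{-\gamma}$ with $\gamma>1-p$ and $a$ measurable between two positive constants. Solutions exist if and only if $\sigma_p>p/(\gamma+p-1)$, and then they form the family $\{u_t\}_{t\ge0}$.
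\end{cor}

Corollary \ref{half} answers the question of \cite{Le}. For $p=2$ and $N\ge2$ the two corollaries give back the classifications of \cite{MMS2} and \cite{GLZ2}.

The proof also determines the size of every solution at every point. For $\xi\in\partial\Omega$ and $r>0$ define the \emph{box}
\[
T(\xi,r)=\{x:\ |x'-\xi'|_\infty<r,\ 0<d(x)<r\},\qquad \lambda T(\xi,r)=T(\xi,\lambda r).
\]
A \emph{solution in a box} solves the equation there and satisfies \eqref{dir} for $\varphi$ supported in $\{|x'-\xi'|_\infty<r,\ |d|<r\}$. Let $d\nu=(H/d)^pdx$. Given $x\in\Omega$, put
\[
\xi=x-d(x)e_N,\qquad T^j=T(\xi,2^jd(x)),\qquad z_j=\xi+2^jd(x)e_N,
\]
and, for $0\le n\le\infty$ and $m>0$,
\begin{align*}
I_n(x,m)&=\sum_{j=0}^n\frac1{\nu(T^j)}\int_{T^j}\min\{1,d^pF_0(mH)\}\,d\nu,\\
m_n(x)&=\inf\{m>0:\ I_n(x,m)\le1\}.
\end{align*}
A constant is called \emph{structural} if it depends only on $N,p,L,\Lambda,\kappa_1,\kappa_2$. The letters $c,C$ and the symbol $\approx$ refer to positive structural constants; further dependence is shown by a subscript.

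\begin{thm}\label{size}
There is a structural $K$ such that, if $n<\infty$ and $u$ is a solution in $KT^n$, then
\begin{equation}\label{local}
\frac{u(x)}{H(x)}\approx\frac{u(z_n)}{H(z_n)}+m_n(x).
\end{equation}
If $u$ solves \eqref{P} and $t_u:=\inf_\Omega u/H$, then $u\approx(t_u+m_\infty)H$ in $\Omega$.
\end{thm}

\begin{rem}
Estimate \eqref{local} is local, so it applies near every boundary point of a bounded Lipschitz domain. For a flat boundary and $f=1/u$ one finds $m_n=(n+1)^{1/p}$ for $n\ge1$, which gives the familiar rate $x_N|\log x_N|^{1/p}$.
\end{rem}

\begin{rem}
Nothing is claimed for nonlinearities that grow like $u^{p-1}$ or faster, or for rougher boundaries. Hara \cite{Ha} has proved the boundary Harnack inequality for $p$-harmonic functions in uniform domains, but we also need the gradient bound $|\nabla H|\ge cH/d$ of \cite{LN}.
\end{rem}

\noindent The argument is organized as follows.

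\medskip
\noindent\textbf{\textit{Step 1}}: we prove regularity up to the boundary, and an alternative that replaces the strong comparison principle. Where $d^pF_0(u)$ is small, $\nabla\log u$ is close to $\nabla\log H$ and the equation is not degenerate. Where it is not small, $u$ cannot come close to touching from below a multiple $\lambda v$, $\lambda>1$, of another solution.

\medskip
\noindent\textbf{\textit{Step 2}}: we develop a linear theory for the weight $H^pd^{2-p}$, for which $\partial\Omega$ has zero capacity. Linearizing with a weight built on $|\nabla H|^{p-2}$ is an idea of \cite{LN}. The use of ground state weights and Whitney chains is in the spirit of \cite{GS}, and the potential estimates are modelled on \cite{FJK,KM}.

\medskip
\noindent\textbf{\textit{Step 3}}: by the Picone identity, used as in \cite{DS}, $\log(u/H)$ is a supersolution of a weighted linear equation, however large $u/H$ may be. We show that the quadratic gradient term of this equation is dominated by the source once both are summed over the scales. Theorem \ref{size} follows.

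\medskip
\noindent\textbf{\textit{Conclusion}}: if the supremum of $u/v$ is finite and larger than $1$, then it is the limit of $u/v$ at infinity, and $t_u>0$. This yields uniqueness for every $t$, including the delicate value $t=0$.

\section{Regularity of the solutions}

For a box $T=T(\xi,r)$ we write $A=\xi+re_N$, and we call $W=T\cap\{d>r/2\}$ its \emph{top} and $\partial T\cap\partial\Omega$ its \emph{bottom}. For a positive function $w$ we set
\[
E_w=d^pF_0(w).
\]
We use freely the local maximum principle and the weak and full Harnack inequalities of \cite{Se,Tr}, and the interior $C^{1,\beta}$ estimates of \cite{DB,To}.

\begin{lem}\label{reg}
Let $u$ be a solution in $4T$. Then $u$ is of class $C^1$, and in $2T$
\begin{equation}\label{grad}
E_u\le C,\qquad|\nabla u|\le C\frac ud,\qquad c\Big(\frac dr\Big)^{K_0}\le\frac u{u(A)}\le C\Big(\frac rd\Big)^{K_0}
\end{equation}
with $K_0$ structural. For $x\in2T$, the function $y\mapsto u(x+c\,d(x)y)/u(x)$ has $C^{1,\beta}(B_1)$ norm at most $C$. In $T$, for every $\delta\in(0,1)$,
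\begin{equation}\label{carl}
u\le Cu(A),\qquad u\le\big(\delta+C_\delta(d/r)^\beta\big)u(A).
\end{equation}
Apart from the bound on $E_u$, the same holds for positive $p$-harmonic functions that vanish on the bottom.
\end{lem}

\begin{proof}
Being a positive supersolution, $u$ is locally bounded away from zero. Testing with $\eta^p/u^{p-1}$ and using Young's inequality gives $\int F(x,u)\eta^p\le\int|\nabla\eta|^p$ for $0\le\eta\in C_c^1(4T)$. Hence $\rho^pF_0(u)\le C$ on at least half of any ball $B_\rho$ with $B_{4\rho}\subset4T$. By the weak Harnack inequality and \eqref{F}, the same holds on all of $B_\rho$ with a larger constant. So $-\Delta_pu=F u^{p-1}$ with $0\le F\le C\rho^{-p}$ in $B_\rho$. The Harnack inequality and the $C^{1,\beta}$ estimate give the interior assertions. The last bound in \eqref{grad} follows by integrating the gradient bound.

For $k>0$, extend $w=(u-k)^+$ by zero below the graph. By \eqref{dir} we may test with $\varphi\min\{w/\sigma,1\}$, where $\varphi\ge0$ need not vanish on the bottom. Letting $\sigma\to0$ we obtain, across the bottom,
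\[
-\Delta_pw\le\Lambda F_0(k)(w+k)^{p-1}.
\]
Take $k=u(A)$, so that $r^pF_0(k)\le C$. The local maximum principle bounds $w+k$ in $\frac32T$ by its $L^s$ mean, for any $s>0$. With $s=1/(2K_0)$, this mean is at most $Cu(A)$ by \eqref{grad}.

Now take $k=\delta u(A)$. Then $-\Delta_pw\le C_\delta r^{-p}u(A)^{p-1}$, and $w$ vanishes on a fixed fraction of each ball centred on the bottom. The weak Harnack inequality, applied to $\sup w-w$ in such balls, gives the usual H\"older decay of $w$. This proves \eqref{carl}.
\end{proof}

\begin{thm}[{\cite[Theorem 2 and Lemma 4.28]{LN}}]\label{LN}
There are $K_1,C,\beta>0$, depending only on $N,p,L$, with the following property. If $h_1,h_2$ are positive and $p$-harmonic in $K_1T$ and vanish continuously on its bottom, then for $x,y\in T$
\[
\Big|\log\frac{h_1(x)}{h_2(x)}-\log\frac{h_1(y)}{h_2(y)}\Big|\le C\Big(\frac{|x-y|}r\Big)^\beta,\qquad|\nabla h_1(x)|\ge\frac{h_1(x)}{Cd(x)}.
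\]
\end{thm}

The function $H$ is obtained, by Lemma \ref{reg}, as a limit of normalized $p$-harmonic functions in larger and larger boxes. Letting $r\to\infty$ in Theorem \ref{LN} shows that it is unique and that
\begin{equation}\label{nd}
|\nabla H|\approx H/d\qquad\text{in }\Omega .
\end{equation}

The next two lemmas are the two sides of the alternative in Step 1.

\begin{lem}\label{flat}
For every $\tau>0$ there are $\varepsilon_\tau,K_\tau>0$ such that, if $u$ is a solution in $T(x-d(x)e_N,K_\tau d(x))$ and $E_u(x)\le\varepsilon_\tau$, then
\[
d(x)\,|\nabla\log(u/H)(x)|\le\tau .
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples with the same structural data, $E_{u_i}(x_i)\to0$ and $K_i\to\infty$. Translate and dilate so that $x_i=e_N$ and $0\in\partial\Omega_i$, and divide $u_i$ and $H_i$ by their values at $e_N$. By \eqref{F} and \eqref{grad}, $\Delta_pu_i\to0$ uniformly on interior compact sets.

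Along a subsequence the graphs converge locally uniformly. By Lemma \ref{reg}, $u_i$ and $H_i$ converge in $C^1_{loc}$ to positive $p$-harmonic functions in the limit epigraph, which vanish continuously on its boundary. Both equal $1$ at $e_N$, so they coincide. Hence $\nabla u_i(e_N)-\nabla H_i(e_N)\to0$, a contradiction.
\end{proof}

The second lemma is a quantitative form of the comparison principle for strictly ordered right-hand sides, cf.\ \cite{AR}. We write $\ba(P)=|P|^{p-2}P$.

\begin{lem}\label{gap}
Let $u,v$ solve \eqref{P}, and let $\log(u/v)\le M$ in $\Omega$, with $M>0$. For every $\varepsilon>0$ there is $k>0$ such that $\log(u/v)\le M-k$ on $\{E_u\ge\varepsilon\}$.
\end{lem}

\begin{proof}
Let $E_u(x)\ge\varepsilon$. Rescale $B(x,c\,d(x))$ to $B_1$, and divide $u$ and $V:=e^Mv$ by $u(x)$. Put $w=V-u\ge0$ and suppose that $w(0)\le\sigma/4$. We find a contradiction if $\sigma$ is small in terms of $\varepsilon$, $M$ and the structure.

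By Lemma \ref{reg}, $u\approx V\approx1$ and $|\nabla u|+|\nabla V|\le C$ in $B_1$. On $\{w<\sigma\}$ the original functions satisfy $u/v\ge e^{M/2}$, and so $F(\cdot,v)\ge e^{\kappa_1M/2}F(\cdot,u)$. Therefore $Y:=\ba(\nabla V)-\ba(\nabla u)$ satisfies
\[
-\dv Y\ge c_0=c_0(\varepsilon,M)>0\qquad\text{in }\{w<\sigma\}.
\]
Also $Y\cdot\nabla w\ge c|Y||\nabla w|$ and $|Y|\le C|\nabla w|^q$, where $q=\min\{1,p-1\}$.

Fix $\eta\in C^1_c(B_1)$ with $0\le\eta\le1=\eta(0)$, and let $z=\sigma\eta-w$. Testing with $(z-h)^+$, $h\ge0$, we get
\[
c_0\int(z-h)^+\le\int_{\{z>h\}}Y\cdot(\sigma\nabla\eta-\nabla w)\le C\sigma^{1+q}\,|\{z>h\}|,
\]
because the middle integrand is nonpositive unless $|\nabla w|\le C\sigma$. Using this for $h=i\sigma/(2n)$, $0\le i<n$, we find $|\{z>\sigma/2\}|\le C_{n,c_0}\sigma^{nq}$. On the other hand $z(0)\ge3\sigma/4$ and $z$ is Lipschitz, so $|\{z>\sigma/2\}|\ge c\sigma^N$. For $nq>N$ and small $\sigma$ these bounds are incompatible.
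\end{proof}

\section{A weighted linear theory}

Put $\omega=H^pd^{2-p}$, so that $\omega\,dx=d^2d\nu$. We denote by $\nu$ also the density $(H/d)^p$, and by $(\varphi)_W$ the Lebesgue mean of $\varphi$ on $W$. By \eqref{nd}, the Caccioppoli inequality and \eqref{carl},
\begin{equation}\label{box}
\nu(T)\le C\int_T|\nabla H|^p\le Cr^{N-p}H(A)^p\le C\nu(W).
\end{equation}
In particular $\nu(2T)\le C\nu(T)$ and $\int_T\omega\approx r^2\nu(T)$. Up to a null set, $T\setminus W$ is the union of $2^{N-1}$ boxes of size $r/2$, the \emph{children} of $T$. Since $\nu(T\setminus W)\le(1-c)\nu(T)$ for every box,
\begin{equation}\label{decay}
\nu(T\cap\{d<\delta r\})\le C\delta^c\nu(T),\qquad\nu(2T)\ge(1+c)\nu(T).
\end{equation}

Let $\X(T)$ be the space of $\varphi\in W^{1,2}_{loc}(T)$ with $\int_T\varphi^2d\nu+\int_T\omega|\nabla\varphi|^2<\infty$, and let $\X_0(T)$ be the closure of $C_c^\infty(T)$ in it. Two observations will be used throughout.

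\begin{itemize}
\item If $|\nabla\varphi|\le C/d$, then $|\varphi-\varphi(A)|\le C+C\log(r/d)$. By \eqref{decay}, $\varphi\in\X(T)$, and $e^{\lambda\varphi}\in\X(T)$ for small structural $\lambda$.
\item If $\varphi\in\X(T)$ vanishes near $\partial T\cap\Omega$, then $\varphi\in\X_0(T)$. Indeed, cutting $\varphi$ off between the heights $\delta$ and $2\delta$ costs at most $C\int_{\{d<2\delta\}}(\varphi^2\nu+\omega|\nabla\varphi|^2)$, which tends to zero. Thus test functions need not vanish on the bottom.
\end{itemize}

\begin{lem}\label{hardy}
For $\varphi\in\X(T)$,
\[
\int_T\varphi^2d\nu\le C\int_T\omega|\nabla\varphi|^2+C\int_W\varphi^2d\nu .
\]
For $\varphi\in\X_0(T)$ the last term can be omitted, and for a structural $q>2$
\begin{equation}\label{sob}
\Big(\frac1{r^2\nu(T)}\int_T\omega|\varphi|^q\Big)^{2/q}\le\frac C{\nu(T)}\int_T\omega|\nabla\varphi|^2 .
\end{equation}
\end{lem}

\begin{proof}
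Let $S$ range over $T$ and its descendants. Denote by $r_S$, $W_S$ and $S'$ the size, the top and the parent of $S$, and put $\varphi_S=(\varphi)_{W_S}$. The tops tile $T$, and $\omega$ is comparable to a constant on $W_S\cup W_{S'}$. Summation by parts gives
\[
\Sigma:=\sum_S\nu(W_S)\varphi_S^2=\nu(T)\varphi_T^2+\sum_{S\ne T}\nu(S)(\varphi_S^2-\varphi_{S'}^2),
\]
the series being absolutely convergent by \eqref{box}. Now $\varphi_S^2-\varphi_{S'}^2\le2|\varphi_S||\varphi_S-\varphi_{S'}|$. By \eqref{box} and the Poincar\'e inequality in $W_S\cup W_{S'}$,
\[
\Sigma\le\nu(T)\varphi_T^2+C\Sigma^{1/2}\Big(\int_T\omega|\nabla\varphi|^2\Big)^{1/2}.
\]
The Poincar\'e inequality in each $W_S$ completes the proof of the first claim. If $\varphi\in\X_0(T)$, it vanishes on the upper face of $W$, and so $\int_W\varphi^2d\nu\le C\int_W\omega|\nabla\varphi|^2$.

Put $e_S=\int_{W_S}(\varphi^2\nu+\omega|\nabla\varphi|^2)$. For $q>2$ close to $2$, the Sobolev inequality in $W_S$ gives
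\[
\int_{W_S}\omega|\varphi|^q\le Cr_S^2\nu(S)^{1-q/2}e_S^{q/2}\le Cr^2\nu(T)^{1-q/2}e_S^{q/2},
\]
since $\nu(S)\ge c(r_S/r)^C\nu(T)$. Summing over $S$ we get \eqref{sob}.
\end{proof}

A measurable symmetric matrix field $B$ is \emph{admissible} if its eigenvalues are $\approx\omega$. We write $\mathcal L=-\dv(B\nabla\,\cdot)$. We say that $z\in\X(T)$ belongs to the De Giorgi class $DG(T)$ if
\[
\int\omega|\nabla(z-k)^+|^2\eta^2\le C\int\omega\big((z-k)^+\big)^2|\nabla\eta|^2
\]
for all $k\in\R$ and all Lipschitz $\eta$ vanishing near $\partial T\cap\Omega$. Subsolutions of $\mathcal L$ in $\X(T)$ belong to this class.

\begin{lem}\label{DG}
\begin{itemize}
\item[(a)] If $0\le z\in DG(2T)$ and $0<s\le2$, then $\sup_Tz^s\le C_s\int_{2T}\omega z^s/\int_{2T}\omega$.
\item[(b)] Let $\zeta\ge0$ and $-\zeta\in DG(4T)$. If $\zeta\ge\sigma$ on a ball of radius $\delta r$ contained in $W$, then $\zeta\ge c_\delta\sigma$ in $T$.
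\item[(c)] If $0\le\zeta\in\X(4T)$ and $\mathcal L\zeta\ge0$, then $(\zeta)_W\le C\inf_T\zeta$. If $\mathcal L\zeta=0$, then $\sup_T\zeta\le C\inf_T\zeta$.
\item[(d)] Let $\inf_\Omega\zeta=0$, $|\nabla\zeta|\le C/d$ and $-\zeta\in DG(T)$ for all boxes $T$. Then, for each $\xi\in\partial\Omega$, the supremum of $\zeta$ on the top of $T(\xi,r)$ tends to $0$ as $r\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is De Giorgi's iteration with the Sobolev inequality \eqref{sob}, followed by the usual interpolation when $s<2$.

For (b), apply the weak Harnack inequality for De Giorgi classes \cite{DT} along chains of interior balls. It gives $\zeta\ge\sigma':=c_{\delta,\delta_0}\sigma$ in $2T\cap\{d>\delta_0r\}$. The rest of $2T$ has $\omega$-measure at most $C\delta_0^2\int_{2T}\omega$. So (a) yields $\sup_T(\sigma'-\zeta)^+\le C\delta_0\sigma'$, and we choose $\delta_0=1/(2C)$.

For (c), the interior weak Harnack inequality gives $(\zeta)_W\le C\inf_W\zeta$, and (b) applies. For a solution, the interior Harnack inequality gives $\zeta\le C(r/d)^C\inf_W\zeta$ in $2T$, and we use (a) with small $s$.

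For (d), suppose that $\zeta\ge2\sigma$ at a point of the top of $T(\xi,r)$, with $0<\sigma<1$. Then $\zeta\ge\sigma$ on a ball of radius $c\sigma r$ in that top. By (b), $\inf_{T(\xi,r)}\zeta\ge c_\sigma$, which is false for large $r$.
\end{proof}

Given a box $T$, we now write $T^j=2^jT$, $W^j$ for its top, and $V_j=\nu(T^j)$.

\begin{lem}\label{green}
Let $B$ be admissible and $n\ge2$. There is a bounded $G\in\X_0(T^n)$ such that
\begin{equation}\label{G1}
\int B\nabla G\cdot\nabla\varphi=(\varphi)_{W}\qquad\forall\varphi\in\X_0(T^n),
\end{equation}
and \eqref{G1} holds with $\le$ for all nonnegative $\varphi\in\X(T^n)$. Moreover $\int\omega|\nabla\min\{G,k\}|^2\le Ck$ for $k>0$, and
\begin{equation}\label{G2}
c\sum_{j=0}^{n-1}\frac{\chi_{T^j}}{V_j}\le G\le C\sum_{j=0}^n\frac{\chi_{T^j}}{V_j}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{hardy} and the Lax--Milgram theorem, \eqref{G1} has a solution $G\ge0$, and $\int G^2d\nu\le C/V_0$. The interior estimate for equations with bounded right-hand side gives $G\le C/V_0$ on $W$. By the maximum principle this holds everywhere.

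For bounded $\varphi\ge0$ in $\X(T^n)$, test with $\varphi\min\{G/\sigma,1\}$ and let $\sigma\to0$. This gives the inequality in \eqref{G1}, which extends to unbounded $\varphi$ by truncation. Testing with $\min\{G,k\}$ gives the energy bound, and then $\nu(\{G\ge k\})\le C/k$ by Lemma \ref{hardy}.

Let $0\le j\le n-1$. By Lemma \ref{DG}(c) and the interior Harnack inequality, $G$ is comparable to a constant $G_j$ on the connected shell $\frac74T^j\setminus\frac54T^j$. The last estimate gives $G_j\le C/V_j$. Now test \eqref{G1} with a cut-off equal to $1$ on $\frac{11}8T^j$ and to $0$ outside $\frac{13}8T^j$. The Caccioppoli inequality gives $1\le CG_jV_j$. By the maximum principle, $G\ge c/V_j$ in $\frac32T^j$ and $G\le C/V_j$ outside. Since $V_j$ grows geometrically, \eqref{G2} follows.
\end{proof}

\begin{lem}\label{flux}
Let $0\le\zeta\in\X(4T)$ satisfy $\mathcal L\zeta\ge\mu\ge0$, and put $D=\inf_T\zeta$. Then $\int_T\mu\le CD\nu(T)$ and, for every $k>0$,
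\[
\int_{T\cap\{\zeta<k\}}\omega|\nabla\zeta|^2+k^2\nu(T\cap\{\zeta\ge k\})\le CkD\nu(T).
\]
\end{lem}

\begin{proof}
Take $G$ from Lemma \ref{green} with $n=2$. Then $\int G\mu\le\int B\nabla\zeta\cdot\nabla G\le(\zeta)_W\le CD$. Next test with $G(k-\zeta)^+$. With $\Phi(s)=\int_0^s(k-\sigma)^+d\sigma\le ks$, we get
\[
\int_{\{\zeta<k\}}G\,B\nabla\zeta\cdot\nabla\zeta\le\int B\nabla\Phi(\zeta)\cdot\nabla G\le k(\zeta)_W\le CkD .
\]
It remains to use \eqref{G2} and to apply Lemma \ref{hardy} to $\min\{\zeta,k\}$, whose square is at most $k\zeta$.
\end{proof}

\section{Two-sided estimates}

We recall two elementary facts. First,
\[
\mathcal R(P,Q):=|P|^p-|Q|^p-p\,\ba(Q)\cdot(P-Q)\approx(|P|+|Q|)^{p-2}|P-Q|^2 .
\]
Second, $\ba(P)-\ba(Q)=\mathbf b(P,Q)(P-Q)$, where $\mathbf b(P,Q)=\int_0^1D\ba(Q+s(P-Q))\,ds$ is symmetric with eigenvalues $\approx(|P|+|Q|)^{p-2}$.

Write $P_w=\nabla\log w$. Testing the equation of $u$ with $\varphi H^pu^{1-p}$ gives
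\begin{equation}\label{pic}
-\dv\big(H^p\ba(P_u)\big)=H^p\big[F(x,u)+(p-1)|P_u|^p-p\,\ba(P_u)\cdot P_H\big].
\end{equation}
The same identity holds for $H$, with $F=0$. Subtracting, we see that $\theta=\log(u/H)$ solves
\[
\mathcal L\theta=\mu:=H^p\big[F(x,u)+\mathcal R(P_H,P_u)\big],\qquad B=H^p\,\mathbf b(P_u,P_H).
\]
By \eqref{grad} and \eqref{nd}, $|P_u|+|P_H|\approx1/d$. Hence $B$ is admissible, $|\nabla\theta|\le C/d$, and
\begin{equation}\label{mu}
\mu\approx E_u\nu+\omega|\nabla\theta|^2 .
\end{equation}
Fix a small structural $\lambda\in(0,\kappa_1]$ such that $\phi=e^{\lambda\theta}$ belongs to $\X$ and
\begin{equation}\label{phi}
\mathcal L\phi=\lambda\phi\,(\mu-\lambda B\nabla\theta\cdot\nabla\theta)\ge\tfrac\lambda2\,\phi\mu .
\end{equation}
With $x$, $T^j$ and $z_j$ as in the Introduction, we set
\[
\ell_j=\inf_{T^j}\theta,\qquad J_j=\frac1{V_j}\int_{T^j}E_u\,d\nu .
\]

\begin{prop}\label{key}
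There is a structural $K$ such that, if $u$ is a solution in $KT^n$, then:
\begin{itemize}
\item[(i)] $\ell_j\le\theta(z_j)$ and $\sup_{W^j}\theta\le\ell_j+C$ for $j\le n+2$; in particular $0\le\ell_j-\ell_{j+1}\le C$ for $j\le n+1$;
\item[(ii)] for $j\le n$ and every $\tau>0$,
\[
\int_{T^j\cap\{d|\nabla\theta|\le\tau\}}\omega|\nabla\theta|^2\le C\tau(\ell_j-\ell_{j+2})V_j;
\]
\item[(iii)] $\ell_0-\ell_n\le C+C\sum_{j=0}^nJ_j$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply Lemma \ref{DG}(c) to $\phi$ and use $|\nabla\theta|\le C/d$. For (ii), apply Lemma \ref{flux} in $T^j$ to $\zeta=\theta-\ell_{j+2}$, with $k=\tau$, and note that $\omega|\nabla\theta|^2\le\tau^2\nu$ on the domain of integration.

In (iii) we may assume $n\ge2$. Let $G$ be given by Lemma \ref{green}. Let $\eta$ be a standard cut-off, equal to $1$ on $T^{n-1}$ and vanishing near $\partial T^n\cap\Omega$, and put $\bar\theta=\theta-\theta(z_n)$. Using $\bar\theta\eta$ in \eqref{G1} and $G\eta$ in the equation of $\theta$, we find
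\[
(\bar\theta)_{W^0}=\int G\eta\mu+\int\big(\bar\theta B\nabla G-GB\nabla\theta\big)\cdot\nabla\eta .
\]
On $T^n\setminus T^{n-1}$ we have $G\le C/V_n$, and hence the integral of $\omega|\nabla G|^2$ over this set is at most $C/V_n$. The integrals of $\omega|\nabla\theta|^2$ and of $\omega(1+\bar\theta^2)|\nabla\eta|^2$ over $T^n$ are at most $CV_n$. So the last integral above is bounded by $C$ in absolute value, and by (i) and \eqref{G2}
\begin{equation}\label{pot}
\ell_0-\ell_n\le C+C\sum_{j=0}^n\frac1{V_j}\int_{T^j}\mu .
\end{equation}
Let $K\ge K_\tau+1$. By Lemma \ref{flat}, at the points of $T^n$ where $d|\nabla\theta|>\tau$ we have $E_u>\varepsilon_\tau$, and so $\omega|\nabla\theta|^2\le C\nu\le C_\tau E_u\nu$. Together with \eqref{mu} and (ii), this gives
\[
\frac1{V_j}\int_{T^j}\mu\le C_\tau J_j+C\tau(\ell_j-\ell_{j+2}).
\]
By (i), $\sum_{j=0}^n(\ell_j-\ell_{j+2})\le2(\ell_0-\ell_n)+C$. We fix a small structural $\tau$ and absorb this sum in the left-hand side of \eqref{pot}.
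\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
\emph{Upper bound.} Let $m$ be larger than $m_n(x)$ and than $u(z_n)/H(z_n)$, so that $\ell_n<\log m$. By Proposition \ref{key}(i) it suffices to show that $\ell_0\le\log m+C$. We may assume that $\ell_0\ge\log m$. Let $i<n$ be the last index with $\ell_i\ge\log m$.

In $T^i$ we have $u\ge mH$, and so $E_u\le C\min\{1,E_{mH}\}$ by \eqref{grad}. Hence $\sum_{j\le i}J_j\le CI_n(x,m)\le C$. Proposition \ref{key} gives $\ell_0\le\ell_i+C\le\ell_{i+1}+C\le\log m+C$.

\emph{Lower bound.} By Proposition \ref{key}(i), $\theta(x)\ge\ell_n\ge\theta(z_n)-C$. It remains to bound $m_n(x)$. Put $m=C_1u(x)/H(x)$, with $C_1\ge1$ so large that
\begin{equation}\label{tops}
u\le mH\qquad\text{on }W^j,\quad0\le j\le n.
\end{equation}
This is possible because $\sup_{W^j}\theta\le\ell_j+C\le\theta(x)+C$. Apply Lemma \ref{flux} in $T^j$ to $\phi-\inf_{T^{j+2}}\phi$, using \eqref{phi}, and sum over $j$. The right-hand sides telescope, and
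\begin{equation}\label{tele}
\sum_{j=0}^n\frac1{V_j}\int_{T^j}\phi\mu\le C\phi(x)\le Cm^\lambda .
\end{equation}
Since $s^\lambda F_0(s)$ is nonincreasing, on $\{u\le2mH\}$ we have $\phi E_u\ge cm^\lambda E_{mH}$. For the complementary set, apply Lemma \ref{hardy} to $\min\{(\theta-\log m)^+,\log2\}$, which vanishes on $W^j$ by \eqref{tops}. We obtain
\[
\nu(T^j\cap\{u>2mH\})\le C\int_{T^j\cap\{u>mH\}}\omega|\nabla\theta|^2\le Cm^{-\lambda}\int_{T^j}\phi\mu .
\]
Therefore \eqref{mu} and \eqref{tele} give $I_n(x,m)\le C$.

We now lower this constant to $1$. Let $y=E_{mH}$, so that $|\nabla\log y|\le C/d$. By \eqref{tops} and \eqref{grad}, $y\le C_2$ on each $W^j$, with $C_2\ge1$. For $h>0$, Lemma \ref{hardy} applied to $\min\{(\log(y/C_2))^+,h\}$ gives
\[
h^2\nu(T^j\cap\{y\ge C_2e^h\})\le C\nu(T^j\cap\{y>1\}).
\]
On $\{y<C_2e^h\}$ we have $E_{\rho mH}\le\rho^{-\kappa_1}C_2e^h\min\{1,y\}$ for $\rho\ge1$. Hence
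\[
I_n(x,\rho m)\le\big(Ch^{-2}+C_2e^h\rho^{-\kappa_1}\big)I_n(x,m).
\]
Choosing first $h$ and then $\rho$ large, we get $m_n(x)\le Cm$. This proves \eqref{local}.

\emph{Solutions in $\Omega$.} We claim that, for every $x\in\Omega$,
\begin{equation}\label{lim}
u(z_n)/H(z_n)\to t_u\qquad\text{as }n\to\infty .
\end{equation}
If $t_u=0$, this follows from Proposition \ref{key}(i). If $t_u>0$, it follows from Lemma \ref{DG}(d) applied to the supersolution $\theta-\log t_u$. Since $m_n(x)$ increases to $m_\infty(x)$, we conclude by letting $n\to\infty$ in \eqref{local}.
\end{proof}

\section{Uniqueness and 1-D symmetry}

We can now compare two arbitrary solutions.

\begin{thm}\label{comp}
If $u,v$ solve \eqref{P} and $t_u\le t_v$, then $u\le v$ in $\Omega$.
\end{thm}

\begin{proof}
By Theorem \ref{size}, $M:=\sup_\Omega\log(u/v)$ is finite. Suppose that $M>0$, and put
\[
\psi=M-\log(u/v),\qquad\theta=\log(u/H),\qquad c_M=\Lambda^{-1}(e^{\kappa_1M/2}-1).
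\]
Then $\inf_\Omega\psi=0$ and $|\nabla\psi|\le C/d$. Let $\tau$ be a small structural number, to be fixed below. By Lemmas \ref{flat} and \ref{gap} there is $0<k\le\min\{M/2,c_M\}$ such that
\begin{equation}\label{small}
d|\nabla\theta|\le\tau\qquad\text{on }\{\psi<k\}.
\end{equation}
In what follows the constants $C$ do not depend on $\tau$, $k$ or $M$.

Let $Y=\ba(P_u)-\ba(P_v)$. We subtract the identities \eqref{pic} for $u$ and $v$, and use
\[
(p-1)(|P_u|^p-|P_v|^p)=p\,Y\cdot P_u-\mathcal R(P_u,P_v).
\]
The result is
\[
-\dv(H^pY)=H^p\big[F(x,u)-F(x,v)-\mathcal R(P_u,P_v)+p\,Y\cdot\nabla\theta\big].
\]
For small $\tau$, \eqref{small} and \eqref{nd} give $|P_u|\approx1/d$ on $\{\psi<k\}$. So the matrix field $B$ equal to $H^p\mathbf b(P_u,P_v)$ on this set, and to $\omega\,\mathrm{Id}$ elsewhere, is admissible. On $\{\psi<k\}$ we have $H^pY=-B\nabla\psi$ and $u/v\ge e^{M/2}$. Consequently
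\begin{equation}\label{psi}
\mathcal L\psi\ge c_ME_u\nu-C\omega|\nabla\psi||\nabla\theta|
\end{equation}
when tested with nonnegative functions in $\X_0$ that vanish on $\{\psi\ge k\}$.

\emph{Claim 1: the supremum of $\psi$ on the top of $T(0,r)$ tends to $0$ as $r\to\infty$.}

Let $z=(h-\psi)^+$ with $h\le k$, and test \eqref{psi} with $z\eta^2$. By \eqref{small} and Young's inequality,
\[
\int\omega|\nabla z|^2\eta^2\le C\int\omega z^2|\nabla\eta|^2+C\tau^2\int(z\eta)^2d\nu .
\]
By Lemma \ref{hardy}, the last integral is at most $C\int\omega|\nabla(z\eta)|^2$, and it can be absorbed if $\tau$ is small. Thus $-\min\{\psi,k\}\in DG(T)$ for every box $T$, and Lemma \ref{DG}(d) proves the claim.

\emph{Claim 2: $t_u>0$.}

Let $T^j=T(0,2^jr)$, with $r$ so large that $\psi\le k/4$ on $W^j$ for all $j\ge0$. Let $\ell_j$ and $J_j$ be the quantities associated with $u$ in the previous section. Take $G$ from Lemma \ref{green} for the present matrix $B$, and test \eqref{psi} with $G(k-\psi)^+$. With $\Phi$ as in the proof of Lemma \ref{flux},
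\[
\int B\nabla\Phi(\psi)\cdot\nabla G\le(\Phi(\psi))_{W^0}\le k^2 .
\]
By Young's inequality and $k\le c_M$, we obtain
\[
\int_{\{\psi<k\}}G\omega|\nabla\psi|^2+k^2\int_{\{\psi\le k/2\}}GE_u\,d\nu
\le Ck^2+Ck^2\int_{\{\psi<k\}}G\omega|\nabla\theta|^2 .
\]
By \eqref{small}, \eqref{G2} and Proposition \ref{key}(ii), the last integral is at most $C\tau(\ell_0-\ell_{n+2})$. The function $(\min\{\psi,k\}-k/4)^+$ vanishes on $W^j$, so Lemma \ref{hardy} and $E_u\le C$ give
\[
k^2\int_{T^j\cap\{\psi>k/2\}}E_u\,d\nu\le C\int_{T^j\cap\{\psi<k\}}\omega|\nabla\psi|^2 .
\]
Combining these estimates with the lower bound in \eqref{G2}, we arrive at
\[
\sum_{j=0}^{n-1}J_j\le C+C\tau(\ell_0-\ell_{n+2}).
\]
By Proposition \ref{key}(i) and (iii), it follows that $\ell_0-\ell_{n-1}\le C+C\tau(\ell_0-\ell_{n-1})$. For small $\tau$ the sequence $\ell_n$ is therefore bounded below, that is, $t_u>0$.

Now $0<t_u\le t_v$. By Claim 1 and \eqref{lim},
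\[
e^M=\lim_{n\to\infty}\frac{u(2^ne_N)}{v(2^ne_N)}=\frac{t_u}{t_v}\le1,
\]
which contradicts $M>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x=e_N$, \eqref{box} and \eqref{decay} show that
\[
\sum_{j\ge0}\frac{\chi_{T^j}(y)}{V_j}\approx\frac{(1+|y|)^{p-N}}{H((1+|y|)e_N)^p}.
\]
So the integral in \eqref{test} is comparable to $I_\infty(e_N,1)$. By \eqref{F}, the finiteness of $I_\infty(e_N,m)$ does not depend on $m$. If a solution exists, then $m_\infty(e_N)<\infty$ by Theorem \ref{size}, and \eqref{test} holds.

Uniqueness and ordering are contained in Theorem \ref{comp}. The limit of $u_t/H$ follows from \eqref{lim}, applied with $x=re_N$, together with the fact that the convergence in its proof is uniform on the tops of the boxes $T(0,r)$. It remains to construct $u_t$ when \eqref{test} holds.

We use the method of sub and supersolutions in the following form. Let $D$ be $\Omega$ or a box, and let $t>0$. Let $\bar u\in C^1(D)$ be a supersolution with $\bar u\ge tH$ that tends to zero at the bottom of $D$. Then there is a solution in $D$ between $tH$ and $\bar u$. Indeed, on $D'\Subset D$ truncate $f(x,\cdot)$ at the levels $tH(x)$ and $\bar u(x)$, and minimize the corresponding energy with boundary datum $tH$. The minimizer lies between $tH$ and $\bar u$ by weak comparison. The interior estimates allow us to let $D'$ exhaust $D$.

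Fix $t>0$. Let $R=K2^n$, with $K$ as in Proposition \ref{key}, and consider in $T(0,R)$
\[
\bar u=C_3\,t\,H(Re_N)^{1-s}H^s,\qquad s=\min\Big\{\frac12,\frac p{K_0\kappa_2}\Big\}.
\]
By \eqref{carl}, $\bar u\ge tH$ for a structural $C_3\ge1$. By \eqref{nd},
\[
-\Delta_p\bar u=(p-1)(1-s)s^{p-1}|P_H|^p\,\bar u^{p-1}\ge c\,d^{-p}\,\bar u^{p-1}.
\]
By \eqref{grad} and \eqref{F}, $E_{\bar u}\le CE_{tH}(Re_N)$ in $T(0,R)$. The right-hand side tends to zero as $n\to\infty$, because the terms of the convergent series $I_\infty(e_N,t)$ do. So for large $n$ the function $\bar u$ is a supersolution, and there is a solution $w_n$ in $T(0,R)$ with $tH\le w_n\le\bar u$.

We have $w_n\le CtH$ at $2^ne_N$, and $E_{w_n}\le C\min\{1,E_{tH}\}$ in $T(0,2^n)$. Proposition \ref{key} therefore gives
\[
\log\frac{w_n(2^ie_N)}{tH(2^ie_N)}\le C+CI_\infty(2^ie_N,t),\qquad0\le i\le n .
\]
By Lemma \ref{reg}, a subsequence of $w_n$ converges to a solution $w$ of \eqref{P}. The quantity $I_\infty(2^ie_N,t)$ is a tail of the series $I_\infty(e_N,t)$, so it tends to zero as $i\to\infty$. Hence $t\le t_w\le Ct$.

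Given $t>0$, we can thus choose a solution $v$ with $0<t_v\le t$. By \eqref{F}, $(t/t_v)v$ is a supersolution, and it lies above $tH$. A solution $u$ between these two functions has $t_u=t$.

Finally, $u_t$ decreases as $t\downarrow0$. By Lemma \ref{reg}, and in particular by the bound $E_{u_t}\le C$, the limit is a positive solution $u_0$ of \eqref{P}. Since $u_0\le u_t$ for every $t>0$, we have $\inf u_0/H=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
Here $H=x_N$ and $\nu$ is the Lebesgue measure, so
\[
I_\infty(e_N,1)\approx\int_0^\infty\min\{1,sf(s)\}\,\frac{ds}{1+s}.
\]
If this is finite, then $sf(s)\to0$ at infinity by \eqref{F}. So \eqref{test} is equivalent to $\int_1^\infty f<\infty$. In that case \eqref{ode} defines, for each $t\ge0$, a concave function of $x_N$ that solves \eqref{P} and whose derivative tends to $t$ at infinity. By Theorem \ref{main}, this function is $u_t$ and there are no other solutions.
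\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
By the uniqueness of $H$, $H(\lambda x)/H(x)$ is a continuous multiplicative function of $\lambda$ alone, so $H$ is homogeneous. Put $\kappa=\gamma+p-1$. The $j$-th term of $I_\infty(e_N,1)$ is, up to a factor bounded above and below independently of $j$,
\[
\int_{T(0,1)}\min\big\{1,\,2^{j(p-\kappa\sigma_p)}d^pH^{-\kappa}\big\}\,d\nu .
\]
If $\kappa\sigma_p\le p$, these terms do not tend to zero. If $\kappa\sigma_p>p$, we use $\min\{1,y\}\le y^s$ for $0<s<1$. By \eqref{grad} and \eqref{decay}, $(d^pH^{-\kappa})^s$ is $\nu$-integrable on $T(0,1)$ for small $s$, so the terms decay geometrically. The conclusion follows from Theorem \ref{main}.
\end{proof}

\end{document}
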